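# Conformal Gravity and Its Constraints in Conformal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $SO(2,d)$ gauge theories in $d+2$-dimensional conformal space whose Lagrangian is a polynomial in differential forms supported on the null cone, and we decide which of them imply the constraints of conformal gravity. For $d\ge4$ this happens exactly when $d$ is even, one coupling vanishes, a second does not, and in $d=6$ a third avoids two critical values. We obtain gauge theories of conformal gravity without a compensator in every even dimension, and find that the known action in $d=4$ is unique. At the critical values in $d=6$ a self-dual part of the torsion survives as a conformal field. We also show that no polynomial action for the conformal connection on spacetime alone implies the torsion constraint in $d\geq 4$.

Keywords: local conformal symmetry, conformal gravity, curvature constraints, torsion

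## 1 Introduction

Dirac [1] made conformal symmetry manifest by placing fields on the null cone of a space with two extra dimensions. Conformal gravity was later obtained by gauging the conformal group over ordinary spacetime [2], at the price of curvature constraints imposed by hand. Preitschopf and Vasiliev [3] joined the two ideas, following the gauge formulations of AdS gravity [4,5]. Their fields are an $SO(2,d)$ connection and a vector $U^M$ in $d+2$ dimensions. In $d=4$ their action reduces to Weyl gravity, and the constraints are among its field equations.

In $d>4$ the action of [3] needs a scalar compensator and is no longer truly conformal. The recent first-order formulation of Andrianopoli, D'Auria, Grosso and Ravera [6] is also four-dimensional. It imposes vanishing torsion with a Lagrange multiplier, and its authors leave higher dimensions as an open problem.

Conformal gravity in higher even dimensions is itself well known. The logarithmic divergence of the Einstein action on the Fefferman–Graham expansion [7,8] is the integral of $Q$-curvature [9], and its variation is the obstruction tensor [10]. There is a Lovelock version of this construction [11] and a two-derivative form of the six-dimensional theory [12]. The vanishing of the obstruction tensor is also a higher Yang–Mills equation for the normal conformal connection [13]. All these constructions start from a connection that is already constrained. Boundary torsion has been kept in the holography of Chern–Simons gravity [14], where it is not determined.

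Two of our tools come from earlier work. The first is to read a boundary Lagrangian as a residue. This was done for free fields in ambient space in [15], and systematically in [16], where the gravitational case is deferred. The second is the list of Lorentz invariant forms with torsion of Mardones and Zanelli [17]. Derivatives of the delta function on the cone also appear in two-time gravity [18].

In this paper we keep the fields and symmetries of [3], allow any distribution supported on the cone, and treat all polynomial actions at once. Our main result is a necessary and sufficient condition for the constraints to follow from the action. It removes the compensator in every even dimension and excludes every odd dimension $d\ge5$. The analysis is classical and local, and it is exact in the fields.

In section 2 we classify the actions. In section 3 we state the result and derive the constraints. Section 4 treats six dimensions, and section 5 shows that our conditions are necessary. Vector and $p$-form fields are added in section 6. The appendix contains our conventions and one standard computation.

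## 2 Conformal Space

### 2.1 Local Conformal Space

The fields are an $SO(2,d)$ connection $\omega^{MN}$ and a nowhere vanishing vector $U^M$ on a manifold of dimension $d+2$, with $d\ge4$. We set

$$E^M=DU^M,\qquad R^{MN}=d\omega^{MN}+\omega^M{}_K\,\omega^{KN},\qquad DE^M=R^{MN}U_N . \tag{2.1}$$

As in [3], the frame $E$ is invertible, it defines a vector field by $i_UE^M=U^M$, and the transversality condition $i_UR=0$ is part of the kinematics.

In the gauge $i_U\omega=0$ the connection is constant along the flow of this vector field, and $U$ grows exponentially. A configuration is therefore an unconstrained pair $(\omega,U)$ on a slice $M_{d+1}=\{\Psi=0\}$ transverse to the flow. Moving the slice multiplies $U$ by a positive function.

Spacetime $M_d$ is the hypersurface $U^2=0$ in the slice. Since $dU^2=2U\cdot E$ does not vanish there, we may use coordinates $(\rho,x^\mu)$ with

$$U^2=2\rho=-z^2 . \tag{2.2}$$

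The symmetric tensor $E\cdot E$ restricts to a Lorentzian metric $g_0$ on $M_d$. A change of slice is a Weyl transformation of $g_0$.

On $M_d$ choose a frame in which only $U^\oplus$ is nonzero, and write $R(P)^m=R^{m\ominus}$ and $R(M)^{mn}=R^{mn}$. The constraints of conformal gravity are the gauge invariant conditions

$$R(P)^m=0,\qquad R(M)^{mn}{}_{ln}=0 . \tag{2.3}$$

We say that an action *yields the constraints* if it has stationary configurations and all of them satisfy (2.3).

### 2.2 Affine Actions

We call an action *affine* if it is a finite sum of terms

$$S=\int L\;\delta^{(j)}(U^2)\,\delta(\Psi)\,i_Ud\Psi=\pm\int_{M_{d+1}}i_UL\;\delta^{(j)}(U^2). \tag{2.4}$$

Here $L$ is an $SO(2,d)$ invariant $(d+2)$-form, polynomial in $U$, $E$ and $R$ with constant coefficients. It is homogeneous of degree $2j+2$ in $(U,E)$, which makes $S$ independent of the slice.

The gravitational action of [3] has $j=0$. Every distribution in $U^2$ supported at zero is a finite sum of the $\delta^{(j)}$. By (2.1) and $DR=0$, covariant exterior derivatives produce no further terms.

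Put $\Omega=i_UL/z^{2j+2}$. If $\Omega=dz\wedge\sum_w z^w\alpha_w(x)$, we define $\operatorname{Res}\Omega=\alpha_{-1}$. Both (2.4) and this residue pick out the $j$-th $\rho$-derivative of $i_UL$, and they agree up to a factor $\pm j!/2$. We absorb these factors and write any affine action as

$$S=\int_{M_d}\operatorname{Res}\Omega . \tag{2.5}$$

The residue of an exact form is exact on $M_d$. We write $\simeq$ for equality up to exact terms.

### 2.3 Classification

For $z\ne0$ the vector $V=U/z$ obeys $V^2=-1$. Let $A,B=(z,m)$ label the directions orthogonal to $V$. The connection splits into the frame $e^A=DV^A$ and an $SO(1,d)$ connection $\varpi^{AB}$. The curvature splits into

$$F^{AB}=d\varpi^{AB}+\varpi^A{}_C\,\varpi^{CB}+e^Ae^B,\qquad T^A=de^A+\varpi^A{}_Be^B . \tag{2.6}$$

With $D$ now denoting the $SO(1,d)$ covariant derivative,

$$De^A=T^A,\qquad DT^A=F^{AB}e_B,\qquad DF^{AB}=T^Ae^B-e^AT^B . \tag{2.7}$$

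Substitute $U=zV$ and $E=ze+V\,dz$ into $i_UL$. This form is annihilated by $i_U$, so it does not contain $dz$. Hence $\Omega$ is an $SO(1,d)$ invariant polynomial in $e$, $F$ and $T$. We call the number of factors $F$ and $T$ in a term its *degree*. By the first fundamental theorem of invariant theory, $\Omega$ is a sum of complete contractions with at most one $\epsilon$-tensor. We now list these, following [17].

**Terms with $\epsilon$.** The polynomial $L$ is even in $(U,E)$. For odd $d$ it is therefore invariant under $-1\in O(2,d)$, which has determinant $-1$, and no $\epsilon$ can occur.

For even $d$, each of the $d+1$ indices of $\epsilon$ carries at least one unit of form degree. Equality holds only if the index belongs to an $e$, or shares a single $F$ with another index of $\epsilon$. The only $(d+1)$-forms are thus

$$\Omega_k=\epsilon_{A_0\ldots A_d}\,F^{A_0A_1}\cdots F^{A_{2k-2}A_{2k-1}}\,e^{A_{2k}}\cdots e^{A_d},\qquad 0\le k\le s\equiv d/2 . \tag{2.8}$$

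The form $\Omega_k$ comes from $L=\epsilon\,E^{d+2-2k}R^k$ with $j=s-k$.

**Terms without $\epsilon$.** These are products of the forms $e\cdot F^ke$, $e\cdot F^kT$, $T\cdot F^kT$ and $\operatorname{tr}F^k$. The nonzero factors of degree at most two are

$$C=e\cdot T,\qquad Y=e\cdot Fe,\qquad T\cdot T,\qquad \operatorname{tr}F^2,\qquad e\cdot FT . \tag{2.9}$$

The first is a 3-form, the last is a 5-form, and the others are 4-forms. From (2.7) we get $dC=T\cdot T-Y$ and $d(T\cdot T)=-2\,e\cdot FT$.

Since $C\wedge C=0$, there are just three $(d+1)$-forms of degree at most two with $d\geq4$:

- in $d=4$, the exact form $e\cdot FT$;
- in $d=6$, the form $C\wedge Y$, which equals $-C\wedge dC$ up to a term of degree three;
- in $d=7$, the form $Y\wedge Y$.

Every affine action therefore has

$$\Omega\simeq\sum_{k=0}^{s}c_k\Omega_k+\gamma\,C\wedge dC+\gamma'\,Y\wedge Y+(\text{terms without }\epsilon\text{ of degree}\ge3). \tag{2.10}$$

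The sum is present only for even $d$, the coupling $\gamma$ only for $d=6$, and $\gamma'$ only for $d=7$. The $\gamma$-term does occur: it comes from $L=(U\cdot E)\,(E\cdot RU)\,d(E\cdot RU)$.

### 2.4 Field Equations

We vary in a frame in which $V$ is constant, so that

$$\delta F^{AB}=D\delta\varpi^{AB}+\delta e^Ae^B+e^A\delta e^B,\qquad \delta T^A=D\delta e^A+\delta\varpi^{AB}e_B .$$

Integration by parts with (2.7) never lowers the degree. The variation of a term of degree $r$ is therefore, up to an exact form, of degree at least $r-1$. For the terms with $\epsilon$ one finds

$$\delta\sum_kc_k\Omega_k\simeq\sum_ka_k\;\epsilon\left(F^k\,\delta e\;e^{d-2k}+k\,\delta\varpi\,F^{k-1}\,T\,e^{d-2k}\right), \tag{2.11}$$

$$a_k=(d+1-2k)\,c_k+2(k+1)\,c_{k+1},\qquad c_{s+1}=0 . \tag{2.12}$$

The map from the $c_k$ to the $a_k$ is triangular and invertible. The coefficient of $a_s$ in (2.11) equals $\pm\frac12\epsilon_{N_0\ldots N_{d+1}}\delta\omega^{N_0N_1}R\cdots R$. This form is regular at the cone and has no residue, so $a_s$ does not enter the field equations.

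Let $\Omega_E$ be the combination with $a_1=1$ and all other $a_k=0$. It is the Einstein–Cartan form

$$\Omega_E=\frac1{d-1}\Big(\Omega_1-\frac2{d+1}\Omega_0\Big)=(d-2)!\,\big[\operatorname{Scal}(\varpi)+d(d-1)\big]\operatorname{vol}. \tag{2.13}$$

We can now rewrite (2.10) as

$$\Omega\simeq\frac{a_0}{d+1}\,\Omega_0+a_1\Omega_E+\gamma\,C\wedge dC+\gamma'\,Y\wedge Y+\Omega', \tag{2.14}$$

where $\delta\Omega'$ has degree at least two up to exact terms. For odd $d$ we set $a_0=a_1=0$.

## 3 Conformal Gravity

In every even dimension, conformal gravity is described by the action

$$S=\int\epsilon_{N_1\ldots N_{d+2}}\,E^{N_1}\cdots E^{N_{d-2}}\,R^{N_{d-1}N_d}R^{N_{d+1}N_{d+2}}\;\delta^{(d/2-2)}(U^2)\,\delta(\Psi)\,i_Ud\Psi . \tag{3.1}$$

For $d=4$ this is the action of [3]. For $d>4$ the derivatives of the delta function take the place of the compensator. The only nonzero coupling in (3.1) is $c_2$, so $a_0=0$ and $a_1=4c_2\ne0$. It is one case of the following result.

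**Theorem.** *Let $S$ be an affine action and $d\ge4$.*

**(A)** *$S$ yields the constraints if and only if*

$$d\text{ is even},\qquad a_0=0,\qquad a_1\ne0,\qquad\text{and for }d=6\text{ also }\gamma\ne\pm2a_1 . \tag{3.2}$$

**(B)** *If (3.2) holds, then up to gauge transformations all fields in the action other than $g_0$ are auxiliary. Their own equations determine them uniquely and locally. Eliminating them gives a local Weyl invariant action $I[g_0]$ with a nonzero kinetic term of order $d$.*

**(C)** *An action that contains only $\delta^{(j)}$ with $j<d/2-2$ never yields the constraints. In $d=4$ the action (3.1) is the only one that does, up to normalization and terms with vanishing variation.*

**(D)** *If $d=6$, $a_0=0$ and $\gamma=\pm2a_1\ne0$, then $S$ reduces to a local Weyl invariant action for $g_0$ and a self-dual or anti-self-dual 3-form, with a fourth-order kinetic term for the 3-form.*

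In this section we prove (B) and the sufficiency of (3.2). Part (D) is proved in section 4, and the rest in section 5.

### 3.1 Gauge Fixing

The metric $G=e\cdot e$ does not depend on the slice. From $e=E/z-U\,dz/z^2$ we get $z^2G=dz^2+E\cdot E$. This tensor is smooth in $z$, invariant under $z\to-z$, and equal to $dz^2+g_0$ at $z=0$.

We bring it to the standard normal form [7] in two steps. First we rescale $z\to ze^u$, where $u$ vanishes at $z=0$ and solves

$$2\langle dz,du\rangle+z|du|^2=\frac{1-|dz|^2}{z}$$

with respect to $z^2G$. Then we pass to Gaussian coordinates. Both steps are noncharacteristic initial value problems that commute with $z\to-z$. They are therefore solved by power series in $\rho$, whose coefficients are differential expressions in the fields. The first step is a change of slice and the second is a reparametrization. The result is

$$G=z^{-2}\big(dz^2+g_{\mu\nu}(z,x)\,dx^\mu dx^\nu\big),\qquad g=g_0+z^2g^{(2)}+z^4g^{(4)}+\cdots . \tag{3.3}$$

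Now $E\cdot E=g$ has no $\rho$-components. Hence $\nu_\ominus=D_\rho U$ and $\nu_\oplus=U-\rho\,\nu_\ominus$ are null, have unit product, and are orthogonal to the $D_\mu U$. We complete them by orthonormal vectors $\nu_m$. This is an $SO(2,d)$ gauge choice that is regular at the cone. In this gauge

$$E=\theta^m\nu_m+d\rho\,\nu_\ominus,\qquad D\nu_\ominus=f^m\nu_m,\qquad D\nu_\oplus=(\theta^m-\rho f^m)\,\nu_m . \tag{3.4}$$

The remaining fields are a vielbein $\theta^m=\theta^m_\mu dx^\mu$ for $g$, and arbitrary one-forms $\omega^{mn}$ and $f^m$ on the slice. All are smooth in $\rho$. We use the Lorentz rotations of the $\nu_m$ to set $\theta=(g_0^{-1}g)^{1/2}\theta_0$.

The action has the same value on a configuration and on its normal form, and the passage from one to the other is local. So a configuration is stationary exactly when its normal form is stationary among normal forms. No field equation has been lost.

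With $\nu_z=-(\nu_\oplus-\rho\nu_\ominus)/z$ we find

$$e^m=\frac{\theta^m}{z},\qquad e^z=\frac{dz}{z},\qquad\varpi^{mn}=\omega^{mn},\qquad\varpi^{mz}=-\frac{\theta^m}{z}-zf^m . \tag{3.5}$$

The Levi-Civita connection $\mathring\varpi$ of $G$ has the same form, with $\mathring\omega^{mn}$ smooth in $\rho$ and $\mathring f_m=\frac12(\partial_\rho g)_{mn}\theta^n$. We therefore trade $\omega^{mn}$ and $f^m$ for the contorsion

$$\varpi_{AB}-\mathring\varpi_{AB}=e^C\kappa_{CAB},\qquad\kappa=\sum_{w\ge1}z^w\kappa^{(w)} . \tag{3.6}$$

Since $\theta^m=ze^m$ and $d\rho=-z^2e^z$, a component of $\kappa$ with $r$ indices equal to $z$ is $z^{1+r}$ times an arbitrary series in $z^2$. Thus $\kappa^{(w)}$ has $r=1$ for even $w$, and $r=0$ or $2$ for odd $w\geq3$. The coefficient $\kappa^{(1)}$ has only $r=0$.

We write $\chi^{(w)}$ for $\kappa^{(w)}$ together with $g^{(w)}$, where $w\ge1$, and assign it dimension $w$. A derivative along $M_d$ has dimension one. The orthonormal components of $F$ and $T$ are then power series in $z$. The coefficient of $z^w$ is a polynomial of dimension $w$ in the $\chi$, the Riemann tensor of $g_0$ and their covariant derivatives.

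The coefficient of $z^0$ is zero, since $F=T=0$ on the flat configuration $g=\eta$, $\kappa=0$. The coefficient of $z$ is linear in $\kappa^{(1)}$. Because $\operatorname{vol}=z^{-d-1}dz\wedge\operatorname{vol}_g$, the Lagrangian $\operatorname{Res}\Omega$ is a polynomial of the same kind, of dimension $d$.

On $M_d$ the curvatures in (2.3) are

$$R(P)^m=d\theta^m+\omega^m{}_n\theta^n,\qquad R(M)^{mn}=d\omega^{mn}+\omega^m{}_l\,\omega^{ln}-\theta^mf^n-f^m\theta^n .$$

The first constraint is equivalent to $\kappa^{(1)}=0$. The second then says that $f_m=P_{mn}\theta^n$, where $P$ is the Schouten tensor of $g_0$. Since $\mathring f_m=-g^{(2)}_{mn}\theta^n$ on $M_d$, both constraints follow from

$$\kappa^{(1)}=0,\qquad\kappa^{(2)}=0,\qquad g^{(2)}=-P . \tag{3.7}$$

### 3.2 Auxiliary Fields

Let $d$ be even and $a_0=0$. The flat configuration is then stationary. A field of dimension $d$ could enter the Lagrangian only linearly, with a constant coefficient, so it is absent. Only $\chi^{(1)},\ldots,\chi^{(d-1)}$ remain.

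The equation obtained by varying $\chi^{(d-w)}$ has dimension $w$. It must have the form

$$\mathcal B_w\,\chi^{(w)}=\mathcal P_w\big(g_0,\chi^{(1)},\ldots,\chi^{(w-1)}\big). \tag{3.8}$$

Here $\mathcal P_w$ is a differential polynomial. The linear map $\mathcal B_w$ comes from the terms of the Lagrangian that are bilinear in $\chi$ and contain no derivatives. If these terms define a nondegenerate pairing, (3.8) has a unique local solution, found recursively in $w$.

The pairing can be read off from the second variation at the flat configuration. The form $\Omega'$ does not contribute to it. For $\Omega_E$ we show in the appendix that

$$\operatorname{Res}\Omega_E\simeq(d-2)!\operatorname{Res}\Big\{z^{1-d}dz\wedge\operatorname{vol}_g\Big[R(g)+\tfrac14(\operatorname{tr}\dot g)^2-\tfrac14|\dot g|^2+z^{-2}q(\kappa)\Big]\Big\}, \tag{3.9}$$

$$q(\kappa)=\kappa_{ABC}\kappa^{BAC}-\kappa_A{}^{AC}\kappa^B{}_{BC},$$

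where a dot denotes $\partial_z$. Its bilinear terms without derivatives are

$$(d-2)!\sum_{w+w'=d}\Big[q(\kappa^{(w)},\kappa^{(w')})+\frac{ww'}4\big(\operatorname{tr}g^{(w)}\operatorname{tr}g^{(w')}-g^{(w)}\!\cdot g^{(w')}\big)\Big]. \tag{3.10}$$

The metric part is nondegenerate. In $n$ dimensions, $q$ equals $\kappa_{ABC}\kappa^{ABC}$ times $-1$, $\frac12$ and $-\frac{n-2}2$ on the totally antisymmetric, mixed traceless and trace parts. It is thus nondegenerate for $n\ge3$. It is also invariant under reflection of the $z$-direction, so it is nondegenerate separately on the components with even $r$ and with odd $r$. This settles $2\le w\le d-2$.

The pair $(1,d-1)$ needs one more step, because $\kappa^{(1)}$ lies in the subspace $X$ of tensors with $r=0$. On $X$ the form $q$ is the one for $n=d$, and so is nondegenerate. Hence $\kappa^{(d-1)}$ ranges over $X\oplus X^\perp$, where $X^\perp$ is a Lorentz vector. Up to a divergence, $\kappa^{(d-1)}$ can enter the Lagrangian only through its pairing with $\kappa^{(1)}$. The vector in $X^\perp$ is therefore absent from the action, and the remaining pairing is nondegenerate.

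It remains to include $\gamma$ in $d=6$. The form $C$ has components $C_{ABC}=-6\kappa_{[ABC]}$. It contributes $-\frac16|C|^2$ to $q$ and does not mix with the other parts of $\kappa$. Expand

$$C=z^{-2}C_0+C_1+z^2C_2+\frac{dz}z\wedge(B_0+z^2B_1)+\cdots . \tag{3.11}$$

The 3-forms $C_0,C_1,C_2$ have dimensions $1,3,5$, and the 2-forms $B_0,B_1$ have dimensions $2,4$. Around the flat configuration, the residue of $-4a_1|C|^2\operatorname{vol}+\gamma\,C\wedge dC$ is, up to exact terms,

$$-4\,C_0\wedge(2a_1{*}+\gamma)\,C_2-4a_1\,C_1\wedge{*C_1}-8a_1\,B_0\wedge{*B_1}+2\gamma\,(B_0\wedge dC_1+B_1\wedge dC_0). \tag{3.12}$$

So $\gamma$ changes only the pairing of $C_0$ with $C_2$. The vector $X^\perp$ has no 3-form part and remains absent. On 3-forms in Lorentzian signature we have $*^2=1$, so this pairing degenerates exactly when $\gamma=\pm2a_1$.

Under the conditions (3.2), all the $\chi$ that occur in the action are therefore auxiliary.

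### 3.3 Constraints

No covariant expression of dimension one can be built from $g_0$. Hence $\mathcal P_1=0$, and (3.8) gives $\kappa^{(1)}=0$. All orthonormal components of $F$ and $T$ are now $O(z^2)$.

For $w=2$ we vary $\chi^{(d-2)}$. The components of $\delta e$ and $\delta\varpi$ are then $O(z^{d-2})$. So $\delta\Omega'\simeq O(z^{d+2})\operatorname{vol}$, which has no residue. The $\gamma$-term is quadratic in $\kappa$ and does not contribute to $\mathcal B_2$, so each of its contributions to this equation contains $\kappa^{(1)}$ and vanishes.

Only (3.9) is left. It gives $\kappa^{(2)}=0$ and

$$(d-2)\big(g_0\operatorname{tr}g^{(2)}-g^{(2)}\big)=\operatorname{Ric}(g_0)-\tfrac12g_0R(g_0)=(d-2)\big(P-g_0\operatorname{tr}P\big).$$

Thus $g^{(2)}=-P$, and we have obtained (3.7). Since the flat configuration is stationary, (3.2) is sufficient for $S$ to yield the constraints.

### 3.4 Reduced Action

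Inserting the solution of (3.8) gives a local action $I[g_0]$. Its stationary points correspond to those of $S$.

A change of slice, followed by a return to normal form, is an invertible local transformation $(g_0,\chi)\to(e^{2\sigma}g_0,\tilde\chi)$ that preserves $S$. It maps points stationary in $\chi$ to points stationary in $\tilde\chi$. The stationary value is unique, so $I[e^{2\sigma}g_0]=I[g_0]$.

The quadratic part of $I$ around flat space is obtained from the quadratic part of $S$, in which $\Omega'$ is absent and $\kappa=0$. Take $g=\eta+\sum_{w\ge0}z^wh^{(w)}$, with transverse traceless $h^{(w)}$ and $h^{(0)}=h$. The bracket in (3.9) becomes $\frac14(h(z)\cdot\Box h(z)-|\dot h(z)|^2)$. The auxiliary equations are

$$w(d-w)\,h^{(w)}=\Box h^{(w-2)},$$

and on their solution the residue is $\frac14(d-2)!\,h\cdot\Box h^{(d-2)}$. With $d=2s$ this gives

$$I=\frac{a_1}{4^s}\binom{2s-2}{s-1}\int h_{\mu\nu}\Box^sh^{\mu\nu}+O(h^3). \tag{3.13}$$

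This completes the proof of (B).

For $\Omega=\Omega_E$ the full reduced action is a known functional. The Fefferman–Graham expansion solves Einstein's equations through order $z^{d-1}$ in orthonormal components [7]. With $\kappa=0$ it is therefore the solution of (3.8). We may choose $\operatorname{tr}g^{(d)}$, which is absent from the action, so that $\operatorname{Scal}(G)+d(d+1)=O(z^{d+1})$. Then (2.13) gives

$$I_E=-2d\,(d-2)!\int v^{(d)},\qquad\text{where}\quad\operatorname{vol}_g=\sum_wz^wv^{(w)}\operatorname{vol}_{g_0}.$$

The coefficient $v^{(d)}$ equals $2(-1)^sQ/[4^ss!(s-1)!]$ up to a divergence [9,19]. Hence

$$I_E=(-1)^{s+1}\,2^{3-2s}\binom{2s-2}{s-1}\int Q . \tag{3.14}$$

By [10], its field equation is the vanishing of the obstruction tensor. In $d=4$ we recover Weyl gravity.

## 4 Six Dimensions

### 4.1 Generic Couplings

Let $d=6$ and assume (3.2). The argument of section 3.3 also applies to $w=3$ and gives $\kappa^{(3)}=0$. The fields $\chi^{(4)}$ and $\chi^{(5)}$ enter the action linearly, multiplied by the equations for $w=2$ and $w=1$. We may therefore compute $I$ on the torsion-free Einstein expansion, whatever the couplings are.

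Every 7-form without $\epsilon$ contains $T$ and vanishes on this expansion. The only components of $F$ at order $z^2$ are those of the Weyl two-form $W^{mn}$. Since $\Omega_3$ has $a_2=6$, we obtain

$$I=a_1I_E+\frac{a_2}6\int\epsilon_{m_1\ldots m_6}W^{m_1m_2}W^{m_3m_4}W^{m_5m_6}, \tag{4.1}$$

up to a term with vanishing variation.

There are three parity-even conformal gravity actions in six dimensions, two of them cubic in $W$ [20]. The affine actions span a two-dimensional subspace. The third direction is reached by adding the non-affine Lagrangians

$$|E|\,R_{MN}{}^{KL}R_{KL}{}^{PQ}R_{PQ}{}^{MN}\,\delta(U^2),\qquad|E|\,R_{MKLN}R^{MPQN}R_P{}^{KL}{}_Q\,\delta(U^2),$$

where $|E|$ is the volume form of conformal space. These are cubic in the components of $F$ and $T$, so they change neither $\mathcal B_w$ nor the equations for $w\le3$. They reduce to the two cubic Weyl invariants. Thus every parity-even six-dimensional conformal gravity with a nonzero kinetic term arises from a gauge theory that yields the constraints.

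### 4.2 Critical Couplings

Now let $a_0=0$ and $\gamma=2\lambda a_1\ne0$, with $\lambda=\pm1$. In (3.12) the part of $C_2$ with $*C_2=-\lambda C_2$ drops out. Two 3-forms of the same duality have zero wedge product, so

$$\tau=\tfrac12(1+\lambda{*})\,C_0$$

is paired with nothing. The rest of the pairing is nondegenerate. We can therefore solve (3.8) for the other fields in terms of $g_0$ and $\tau$, and obtain a local action $I[g_0,\tau]$.

The form $C$ does not depend on the slice. By (3.11), the argument of section 3.4 now gives invariance under

$$g_0\to e^{2\sigma}g_0,\qquad\tau_{\mu\nu\rho}\to e^{2\sigma}\tau_{\mu\nu\rho}.$$

Varying $C_2$, $B_1$ and $C_1$ in (3.12) gives $C_0=\tau$, ${*B_0}=\frac\lambda2d\tau$ and ${*C_1}=\frac\lambda2dB_0$. The quadratic action is thus (3.13) plus

$$-\frac{a_1}4\int|d{*d\tau}|^2 . \tag{4.2}$$

For a plane wave with non-null momentum, ${*d\tau}$ is an arbitrary transverse 2-form, so (4.2) is not zero. This proves (D).

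The mechanism is the odd-dimensional self-duality of [21], with torsion as the 3-form. The field $\tau$ has the Lorentz type and Weyl weight of the antisymmetric tensor of six-dimensional conformal supergravity [22]. That tensor is known to arise as the boundary value of a self-dual 3-form in seven dimensions [23]. Here it is part of the conformal connection.

The torsion constraint does fail at these couplings. Take $g_0=\eta$ and a constant $\tau=\ell\wedge\beta$. Here $\ell$ is null, and $\beta$ is a 2-form on the transverse $\mathbb R^4$, with its duality chosen so that $*\tau=\lambda\tau$. Under the boost $\ell\to e^t\ell$ the field $\tau$ has weight one.

By dimension, the field equations of $\tau$ and $g_0$ reduce to Lorentz covariant polynomials in $\tau$ of degrees five and six. Their boost weights are five and six. A tensor of rank $r$ contains no boost weight above $r$, so both vanish. We have an exact solution with $\kappa^{(1)}\ne0$.

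## 5 Necessary Conditions

### 5.1 Affine Actions

If $a_0\ne0$, the Lagrangian contains $\frac12a_0\,d!\operatorname{tr}g^{(d)}$, and $g^{(d)}$ occurs nowhere else. There are then no stationary configurations.

Next let $a_0=a_1=0$, which includes all odd $d$. Choose a Riemannian surface $(\Sigma,h)$ with Gauss curvature $K\ne1$. As conformal space take

$$dr^2+r^2h+dy\cdot dy,\qquad r>0,\quad y\in\mathbb R^{2,d-3},\qquad U=r\partial_r+y\cdot\partial_y , \tag{5.1}$$

with its Levi-Civita connection. Then $DU$ is the frame of this metric and $RU=0$. The only curvature component is

$$R^{12}=(K-1)\operatorname{vol}_h ,$$

in the directions tangent to $\Sigma$. In particular $i_UR=0$, so this is an allowed configuration.

The wedge product of any two curvature components vanishes, so $\delta\Omega'\simeq0$. Also $T=0$ and $Y=e\cdot DT=0$, so the variations of the $\gamma$- and $\gamma'$-terms vanish. The configuration is stationary. But the directions tangent to $\Sigma$ are spacelike and orthogonal to $U$, so on the cone $R(M)^{1n}{}_{1n}=(K-1)/r^2\ne0$. The second constraint in (2.3) fails. Together with section 4.2, this completes the proof of (A).

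A Lagrangian that multiplies $\delta^{(j)}$ has at most $2j+2$ factors of $E$, and hence at least $d/2-j$ curvatures. For $j<d/2-2$ its degree is at least three, so $a_1=0$. The number of derivatives in (3.1) is therefore minimal, and the measure $\delta(U^2)$ can work only in $d=4$.

In $d=4$ a 5-form has degree at most two, so (2.10) reduces to the couplings $a_0$, $a_1$ and $a_2$. The first must vanish, and the last does not affect the variation. This proves (C).

### 5.2 Lagrange Multipliers

The multiplier that enforces $R(P)=0$ is $\kappa^{(d-1)}$, and it comes from an extra dimension. A field of this dimension is needed even if the action is not affine.

*Let $d\ge4$. Consider any Lorentz covariant Lagrangian of dimension $d$ that is polynomial in the Riemann tensor of $g_0$, the $\chi^{(w)}$ with $w\le d-2$, and their covariant derivatives. Its field equations have a solution with nonzero torsion.*

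To see this, take $g_0=\eta$, set $\chi^{(w)}=0$ for $w\geq2$, and let

$$\kappa^{(1)}_{lmn}=\ell_l(\ell_mb_n-\ell_nb_m), \tag{5.2}$$

with a constant null vector $\ell$ and a constant unit vector $b$ orthogonal to it. This tensor has boost weight two. Every field equation has some dimension $w\ge2$ and rank at most three. On (5.2) it is a covariant polynomial of degree $w$ in $\kappa^{(1)}$. Its boost weight is $2w\ge4$, so it vanishes.

Consider in particular an $SO(2,d)$ connection on spacetime alone. Once conformal boosts have removed the dilatation gauge field, it consists of $g_0$, $\kappa^{(1)}$ and the field $f^m$ of dimension two. No conformally invariant polynomial action of these fields implies the torsion constraint. This explains why an additional field appears in both [3] and [6].

## 6 Vector- and p-form Fields

In [3], Yang–Mills fields need the compensator unless $d=4$, and $p$-forms need it unless $d=2p+2$. For even $d$ and $1\le p\le s-1$ it can be removed. Let $H$ be the transversal field strength of a $p$-form $A$, which may be nonabelian if $p=1$. We add to any action satisfying (3.2) the term

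$$\int|E|\;H_{M_0\ldots M_p}H^{M_0\ldots M_p}\;\delta^{(s-p-1)}(U^2)\,\delta(\Psi)\,i_Ud\Psi , \tag{6.1}$$

with a nondegenerate invariant trace in the nonabelian case.

A gauge transformation that is trivial at the cone sets the $z$-components of $A$ to zero, order by order in $\rho$. Then (6.1) is proportional to

$$\int\operatorname{Res}\Big\{z^{2p+1-d}dz\wedge\operatorname{vol}_g\big(|\dot A|^2+|H_\parallel|^2\big)\Big\},\qquad A=\sum_{w\text{ even}}z^wA^{(w)}, \tag{6.2}$$

where $H_\parallel$ is the part of $H$ along $M_d$. The field $A^{(w)}$ has dimension $w+p$. The bilinear terms without derivatives are

$$\sum_{w+w'=d-2p}ww'\,\langle A^{(w)},A^{(w')}\rangle .$$

They are nondegenerate on the $A^{(w)}$ with $2\le w\le d-2p-2$, which are the only ones with $w>0$ that occur. They do not mix with $\chi$. The recursion (3.8) therefore extends to the coupled system, and leaves a local Weyl invariant action for $g_0$ and $A^{(0)}$.

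The orthonormal components of $H$ are $O(z^{p+1})$, so (6.2) contains $\chi^{(w)}$ only for $w\le d-4$. It does not affect the equations of dimensions one and two, and the constraints (2.3) are unchanged.

On a fixed background, conformal actions for these fields are known [24,25]. What we have added is their coupling to the gauge theory of gravity without a compensator.

## 7 Conclusions and Outlook

We have determined all affine actions in conformal space that yield the constraints of conformal gravity. They exist in every even dimension $d\ge4$ and in no odd dimension $d\geq5$, and they need no fields besides $\omega$ and $U$. The four-dimensional action of [3] is the first of the series (3.1). The series cannot be written with fewer derivatives of the delta function.

The mechanism is the same in each case. The Taylor coefficients transverse to the cone pair up with total dimension $d$, and the two highest enforce the torsion and Ricci constraints. When the kinetic term is nonzero, this pairing degenerates only in six dimensions, where it leaves a self-dual 3-form in the theory.

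For $d\geq8$ we have given the reduced action in closed form only for $\Omega_E$. For the other couplings it is determined by the finite recursion (3.8). We have not treated supersymmetry. It would be interesting to know whether the critical coupling of section 4.2 is selected by a gauge theory of the six-dimensional superconformal algebra.

## Appendix

### Notation and Conventions

Indices $M,N$ belong to $SO(2,d)$, indices $A,B$ to $SO(1,d)$, and $l,m,n$ to $SO(1,d-1)$. The scalar product is $U\cdot V=U^\oplus V^\ominus+U^\ominus V^\oplus+U^mV_m$. Wedge products are often left implicit. Our curvature two-form is half that of [3], and the unit sphere has curvature $\theta^m\theta^n$.

We set $\epsilon_{A_0\ldots A_d}=V^N\epsilon_{NA_0\ldots A_d}$, with the orientation chosen so that $\Omega_0=(d+1)!\operatorname{vol}$. For $p$-forms, $|\alpha|^2=\frac1{p!}\alpha_{A_1\ldots A_p}\alpha^{A_1\ldots A_p}$ and $\alpha\wedge{*\alpha}=|\alpha|^2\operatorname{vol}$. Variations have compact support in $M_d$.

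### Einstein–Cartan Action

Insert (3.6) into the curvature of $\varpi$. The term linear in $\kappa$ contributes a divergence to the scalar curvature, and the quadratic term contributes

$$\kappa_A{}^A{}_C\,\kappa_B{}^{CB}-\kappa_B{}^A{}_C\,\kappa_A{}^{CB}=q(\kappa).$$

For the metric (3.3), with $K_{\mu\nu}=\frac12\dot g_{\mu\nu}$,

$$\operatorname{Scal}(G)=z^2\big[R(g)-2\partial_z\operatorname{tr}K-(\operatorname{tr}K)^2-|K|^2\big]+2d\,z\operatorname{tr}K-d(d+1).$$

Using $\partial_z\sqrt{|g|}=\sqrt{|g|}\operatorname{tr}K$, we find

$$z^{-d-1}\sqrt{|g|}\,\big[\operatorname{Scal}(G)+d(d-1)\big]=z^{1-d}\sqrt{|g|}\,\big[R(g)+(\operatorname{tr}K)^2-|K|^2\big]+2\,\partial_z\Big[\sqrt{|g|}\,\big(z^{-d}-z^{1-d}\operatorname{tr}K\big)\Big].$$

The last term has no residue, and (3.9) follows.

## References

[1] P.A.M. Dirac, Ann. Math. 37 (1936) 429.

[2] M. Kaku, P.K. Townsend and P. van Nieuwenhuizen, Phys. Lett. B69 (1977) 304.

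[3] C.R. Preitschopf and M.A. Vasiliev, *Conformal field theory in conformal space*, hep-th/9812113.

[4] S.W. MacDowell and F. Mansouri, Phys. Rev. Lett. 38 (1977) 739.

[5] K.S. Stelle and P.C. West, Phys. Rev. D21 (1980) 1466.

[6] L. Andrianopoli, R. D'Auria, G. Grosso and L. Ravera, *Dynamical implementation of the constraints in conformal gravity*, arXiv:2602.09664.

[7] C. Fefferman and C.R. Graham, *The Ambient Metric*, Princeton University Press, 2012.

[8] M. Henningson and K. Skenderis, *The holographic Weyl anomaly*, hep-th/9806087.

[9] C.R. Graham and M. Zworski, Invent. Math. 152 (2003) 89.

[10] C.R. Graham and K. Hirachi, *The ambient obstruction tensor and Q-curvature*, math/0405068.

[11] P. Albin, *Poincaré–Lovelock metrics on conformally compact manifolds*, arXiv:1901.02344.

[12] R.R. Metsaev, *6d conformal gravity*, arXiv:1012.2079.

[13] S. Blitz, A.R. Gover, J. Kopiński and A. Waldron, *Einstein and Yang–Mills implies conformal Yang–Mills*, arXiv:2601.09975.

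[14] B. Cvetković, O. Miskovic and D. Simić, *Holography in Lovelock Chern–Simons AdS gravity*, arXiv:1705.04522.

[15] A. Chekmenev and M. Grigoriev, *Conformal Lagrangians from the (formal) near boundary analysis of AdS gauge fields*, arXiv:2005.06433.

[16] I. Dneprov, M. Grigoriev and M. Markov, *Asymptotic boundary structure of Lagrangian gauge theories*, arXiv:2606.29587.

[17] A. Mardones and J. Zanelli, Class. Quantum Grav. 8 (1991) 1545.

[18] I. Bars, *Gravity in 2T-physics*, arXiv:0804.1585.

[19] C.R. Graham and A. Juhl, Adv. Math. 216 (2007) 841.

[20] L. Bonora, P. Pasti and M. Bregola, Class. Quantum Grav. 3 (1986) 635.

[21] P.K. Townsend, K. Pilch and P. van Nieuwenhuizen, Phys. Lett. B136 (1984) 38.

[22] E. Bergshoeff, E. Sezgin and A. Van Proeyen, Nucl. Phys. B264 (1986) 653.

[23] M. Nishimura and Y. Tanii, *Local symmetries in the AdS7/CFT6 correspondence*, hep-th/9910192.

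[24] T. Branson and A.R. Gover, Comm. Partial Differential Equations 30 (2005) 1611.

[25] A.R. Gover, E. Latini, A. Waldron and Y. Zhang, *Conformally compact and higher conformal Yang–Mills equations*, arXiv:2311.11458.
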